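\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\IG}{\mathcal{IG}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ult}{\operatorname{ult}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\re}{{\restriction}}
\newcommand{\seq}[1]{\langle #1\rangle}

\begin{document}
\title{How not to lose the full iteration game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $M$ be countable and elementarily embeddable in some $V_\eta$.
Andretta and Steel showed that player $I$ has no winning strategy in a
continuously coded iteration game on $M$, played with
$2^{\aleph_0}$-closed extenders. We prove in ZFC that $I$ has no winning
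strategy in the full iteration game of length $\omega_1+1$, with no
closure assumption. For closed extenders the result extends to longer
games and to games on $V$. We deduce that if countable hulls of $V$ are
iterable below a Woodin cardinal, then they are iterable for all nice
trees above it.
\end{abstract}

\section{Introduction}

The construction of inner models for large cardinals depends on being
able to choose wellfounded branches through iteration trees. Martin and
Steel \cite{MS} expressed what is needed as a game, in which $I$ picks
extenders and $II$ picks branches. One would like $II$ to have a winning
strategy in the game of length $\omega_1+1$ on any countable $M$ that
embeds elementarily into some $V_\eta$. The results of \cite{MS} give such
a strategy only for a much weaker game. The unique and cofinal branch
hypotheses proposed there are now known to fail in general \cite{NS},
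while the strategic branch hypothesis remains an assumption; see
\cite{BLS} for a recent discussion.

Andretta and Steel \cite{AS} approached the problem through the other
player. Their main theorem says that $I$ has no winning strategy in a game
$\mathcal G^+(M)$, which is the full game with two restrictions. All
extenders must be $2^{\aleph_0}$-closed, and $I$ must label the rounds with
distinct integers, so that every play is countable. They single out both
restrictions as limitations of their method. The later iterability
theorems of \cite{ANS} and \cite{Nee02} concern fine structural mice
subject to a smallness condition, and we know of no earlier work removing
either restriction from the theorem of \cite{AS}.

Our main result, proved in \S\S4 and 5, removes both. \emph{Player $I$ has
no winning strategy in the full iteration game of length $\omega_1+1$ on
$M$.} Against any strategy which keeps making legal moves, $II$ can keep
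all models embeddable in $V_\eta$ and still have a cofinal branch at round
$\omega_1$. The proof is in ZFC and puts no bound on the large cardinals of
$M$. It also covers plus-1 trees.

In \S6 we transfer the result to $V$. With $2^{\aleph_0}$-closed extenders,
$I$ does not win the game of length $\omega_1+1$ on $V$. With suitably
closed extenders above a supercompact cardinal, he does not win the game
of any length.

We do not prove outright that $II$ has a winning strategy, and we claim no
comparison theorem. We have two conditional results in that direction.
First, $II$ wins the game of length $\omega_1$ on $M$ if definable open
games of length $\omega_1$ are determined (Corollary \ref{det}). Second,
if $II$ wins the games on countable hulls for trees below a Woodin
cardinal $\delta$, then $II$ wins them for nice trees above $\delta$
(Theorem \ref{reduction}). Here $\delta$ may be the least Woodin cardinal.

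As in \cite{MS} and \cite{AS}, the proof uses enlargements, in which the
earlier models of a tree are embedded into small Skolem hulls. The way an
enlargement is carried across one ultrapower is taken from those papers.
There one keeps a supply of cut-off points, measured by ranks in a
wellfounded tree, and obtains an infinite descending $\in$-chain. Our new
ingredient is Definition \ref{tight}, which replaces this bookkeeping by a
recursion on $\in$. It selects a class of enlargements which is closed
under limits, and a single ultrapower shows that its members can be
extended for as long as $I$ keeps playing.

Only the basic theory of extenders and iteration trees, as in \cite{MS},
is assumed.

\section{Iteration games}

\emph{Premouse} means coarse premouse in the sense of \cite{AS}. Thus a
premouse $M$ is transitive and power admissible, has a distinguished
ordinal $\delta(M)$, and satisfies choice, comprehension, and collection
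for domains contained in $V_{\delta(M)}$. \L o\'s' theorem holds for its
ultrapowers by extenders with critical point below $\delta(M)$. We also
allow $M=V$, with no bound on the extenders. Two transitive classes
\emph{agree through} $\nu$ if they have the same sets of rank $<\nu$.

All extenders are short. So an extender $E$ with critical point $\kappa$
is a system $\seq{E_a\mid a\in[\lh(E)]^{<\omega}}$, where $E_a$ is an
ultrafilter on $[\kappa]^{|a|}$ and $\lh(E)\le i_E(\kappa)$. A \emph{move}
of $M$ is a pair $(E,\nu)$ such that $E\in M\cap V_{\delta(M)}$ and
\[
M\models\text{``$E$ is an extender, $\crit(E)<\nu\le i_E(\crit(E))$, and
$V_\nu\subseteq\ult(V,E)$.''}
\]

Let $\E\in M$ be a set of moves. In the game $\IG(M,\E,\Omega)$ the
players build an iteration tree with models $M_\alpha$, $\alpha<\Omega$,
tree order $<_T$ and embeddings $i_{\beta,\alpha}$, starting from $M_0=M$.
\begin{enumerate}
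\item At round $\alpha+1$, $I$ plays
$(E_\alpha,\nu_\alpha)\in i_{0,\alpha}(\E)$ with $\nu_\alpha>\nu_\gamma$
for all $\gamma<\alpha$. The $<_T$-predecessor of $\alpha+1$ is the least
$\beta$ with $\crit(E_\alpha)<\nu_\beta$, and
$M_{\alpha+1}=\ult(M_\beta,E_\alpha)$.
\item At a limit round $\alpha$, $II$ plays a cofinal branch, and
$M_\alpha$ is the direct limit along it.
\end{enumerate}
Player $I$ wins if an illfounded model appears or if $II$ has no branch to
play. Player $II$ wins if $I$ fails to make a legal move or if all rounds
are completed.

The \emph{full iteration game} $\IG(M,\Omega)$ of \cite{AS} is the case in
which $\E$ consists of the pairs $(E,\rho+1)$ with $E$ a $(\rho+2)$-strong
extender and $\crit(E)\le\rho$. These pairs are moves, because
$E\notin\ult(V,E)$.

A \emph{position} $p$ is a tree built by these rules which has wellfounded
models and a last model $M_{\theta(p)}$. We write $p\re\gamma$ for its
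initial segment with last model $M_\gamma$, and $p\subset q$ if $p$ is a
proper initial segment of $q$. We use two standard facts:
\begin{equation}\label{normal}
\begin{array}{l}
\text{if $\gamma<\alpha$, then $M_\gamma$ and $M_\alpha$ agree through
$\nu_\gamma$;}\\[2pt]
\text{if $\gamma<\beta<_T\alpha$, then
$\crit(i_{\beta,\alpha})\ge\nu_\gamma$.}
\end{array}
\end{equation}
A \emph{strategy} for $I$ is any partial function $\Sigma$ on positions. A
position \emph{follows} $\Sigma$ if each move of $I$ in it is the one
prescribed by $\Sigma$. Given an elementary $\pi:M\to V_\eta$, the model
$M_\alpha$ is \emph{realizable} if there is an elementary
$\sigma:M_\alpha\to V_\eta$ with $\sigma\circ i_{0,\alpha}=\pi$.

The two earlier results closest to ours are the following. In both, $M$ is
countable and $\pi:M\to V_\eta$ is elementary. Neither is used in our
proofs.

\medskip\noindent
{\bf Theorem 4.3 of \cite{MS}:} \emph{A plus-2 tree on $M$ of countable
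limit length has a maximal branch whose model is realizable.}

\medskip\noindent
{\bf Theorem 5.1 of \cite{AS}:} \emph{There is no winning strategy for $I$
in $\mathcal G^+(M)$.}

\medskip\noindent
Here $\mathcal G^+(M)$ is $\IG(M,\omega_1)$ with the two restrictions
described in \S1, and $II$ wins when the integers are used up.

We shall treat countable and uncountable models together, under the
following hypothesis on the moves.

\begin{definition}
Let $\lambda$ be an infinite cardinal. A move $(E,\nu)$ of $V$ is
\emph{$\lambda$-suitable} if
\begin{enumerate}
\item $\crit(E)>\lambda$;
\item $\nu$ is a successor or has cofinality $>\lambda$;
\item either $\lambda=\omega$, or $\ult(V,E)$ is closed under
$\lambda$-sequences.
\end{enumerate}
\end{definition}

In particular every move of the form $(E,\rho+1)$ is $\omega$-suitable.

\section{Preliminaries}

The three lemmas of this section are standard. We give the proofs, since
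the exact amount of agreement will matter.

\begin{lemma}\label{coding}
Let $(F,\mu)$ be a move of $V$ with critical point $\kappa$, and let
$i:V\to U=\ult(V,F)$. If $X$ is transitive and $g:X\to V_\xi$ is
injective, where $\omega\le\xi<\mu$, then $X$ and $g$ belong to
$U\cap V_{i(\kappa)}$.
\end{lemma}

\begin{proof}
As $V_{\xi+1}\subseteq U$ and $U$ has a pairing function on $V_\xi$, the
image of $(X,\in)$ under $g$ lies in $U$. Collapsing it in $U$ gives $X$
and $g$. They have rank below $i(\kappa)$, because $i(\kappa)$ is
inaccessible in $U$ and greater than $\xi$.
\end{proof}

Next comes a form of the shift lemma of \cite{MS}.

\begin{lemma}\label{shift}
Let $(E,\nu)$ be a move of a premouse $P$, with critical point $\kappa$.
Let $P'$ be a premouse which agrees with $P$ through $\kappa+1$, with
$\kappa<\delta(P')$. Suppose that $N$ is a transitive set, and that
$\sigma:P\to V_\eta$ and $\sigma':P'\to N$ are elementary and agree on
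$P\cap V_{\kappa+1}$. Let $i:V\to\ult(V,\sigma(E))$ be the ultrapower map.
Then
\[
\tau([a,f])=i(\sigma'(f))(\sigma(a))
\]
defines an elementary $\tau:\ult(P',E)\to i(N)$ with
$\tau\circ i_E^{P'}=i\circ\sigma'$. Moreover $\tau$ agrees with $\sigma$
on $(P\cap V_\nu)\cup\{\nu\}$.
\end{lemma}

\begin{proof}
For $X\subseteq[\kappa]^{|a|}$ in $P'$ we have
\[
X\in E_a\iff\sigma(a)\in i(\sigma(X))\iff\sigma(a)\in i(\sigma'(X)).
\]
By \L o\'s' theorem $\tau$ is well defined and elementary. Constant
functions give the commutativity.

Let $x\in(P\cap V_\nu)\cup\{\nu\}$. Then $x\in\ult(P,E)$, and $x$ has rank
at most $i_E(\kappa)$. So $x=[a,f]^P_E$ for some $f$ with values in
$V_{\kappa+1}$. Such functions are coded by subsets of $V_\kappa$. Hence
$P$ and $P'$ have the same ones, $x=[a,f]^{P'}_E$, and
$\sigma'(f)=\sigma(f)$. By elementarity of $\sigma$,
$\sigma(x)=i(\sigma(f))(\sigma(a))=\tau(x)$.
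\end{proof}

A \emph{world} is a transitive set satisfying ZFC$^-$, that is, ZFC
without the power set axiom, formulated with collection and the
wellordering principle.

\begin{lemma}\label{absolute}
Let $Q$ be a world, let $P,N\in Q$ be transitive, and let $P$ be countable
in $Q$. If a partial function $\tau_0\in Q$ extends to an elementary
embedding of $P$ into $N$, then it extends to one which belongs to $Q$.
\end{lemma}

\begin{proof}
Enumerate $P$ in $Q$. Consider the tree of maps from finite initial
segments of the enumeration into $N$ which preserve all formulas and are
compatible with $\tau_0$. This tree belongs to $Q$ and has an infinite
branch. So it has no rank function in $Q$, and therefore has an infinite
branch in $Q$.
\end{proof}

\section{Tight enlargements}

Throughout this section $\lambda$ is an infinite cardinal, $M$ is a
premouse of size at most $\lambda$, and $\pi:M\to V_\eta$ is elementary.
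We fix a set of moves $\E\in M$ such that all members of $\pi(\E)$ are
$\lambda$-suitable, and a strategy $\Sigma$ for $I$. Let
\[
S=\{p\mid\text{$p$ follows $\Sigma$ and $\theta(p)<\lambda^+$}\}.
\]
A position is taken to include its models and embeddings. These have size
at most $\lambda$ when $p\in S$, so $S\subseteq H_{\lambda^+}$.

\begin{definition}\label{enl}
An \emph{enlargement} is a tuple $r=(p,N,\sigma,\vec Q)$ of the following
kind. The position $p$ is in $S$; write $\theta=\theta(p)$. The set $N$ is
transitive, $\sigma:M_\theta\to N$ is elementary, and
\[
\vec Q=\seq{(Q_\gamma,N_\gamma,\sigma_\gamma)\mid\gamma<\theta}.
\]
For $\gamma<\theta$ put
$r_\gamma=(p\re\gamma,N_\gamma,\sigma_\gamma,\vec Q\re\gamma)$. We
require, for every $\gamma<\theta$:
\begin{enumerate}
\item[(a)] $N_\gamma$ is transitive, and
$\sigma_\gamma:M_\gamma\to N_\gamma$ is elementary and agrees with
$\sigma$ on $M_\gamma\cap V_{\nu_\gamma}$;
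\item[(b)] $Q_\gamma$ is a world and $r_\gamma\in Q_\gamma$;
\item[(c)] for some infinite $\xi<\sigma(\nu_\gamma)$, there is in $N$ an
injection of $Q_\gamma$ into $N\cap V_\xi$.
\end{enumerate}
We write $p^r$ for the first coordinate of $r$.
\end{definition}

For tuples $r=(p,N,\sigma,\vec Q)$ and $r'=(p',N',\sigma',\vec Q')$, with
$\theta=\theta(p)$ and $\theta'=\theta(p')$, let $r\prec r'$ mean that
\[
p\subset p',\qquad \theta<_T\theta',\qquad N=N',\qquad
\sigma=\sigma'\circ i_{\theta,\theta'},\qquad \vec Q=\vec Q'\re\theta.
\]
This relation is transitive.

\begin{definition}\label{tight}
An enlargement $r=(p,N,\sigma,\vec Q)$ is \emph{tight} if there do not
exist $\gamma<\theta(p)$ and a tight enlargement $s\in Q_\gamma$ such that
\[
r_\gamma\prec s\qquad\text{and}\qquad p\subset p^s.
\]
\end{definition}

\noindent{\bf Remarks.}
\begin{enumerate}
\item Any $s\in Q_\gamma$ has smaller rank than $r$, so this is a
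definition by recursion on rank. It follows the familiar recursion for the
losing positions of a wellfounded impartial game.
\item Informally, $r$ is tight if none of its worlds can carry its own
node of the tree, by a tight enlargement, beyond the present position.
\item The only parameter in the two definitions is $S$. Being an
enlargement and the relation $\prec$ are absolute for transitive models of
ZFC$^-$ which have $S$ as an element. By induction on rank, so is
tightness.
\end{enumerate}

\begin{lemma}\label{limit}
Let $\chi<\lambda^+$ be a limit ordinal. Every $\prec$-increasing sequence
$\seq{r^j\mid j<\chi}$ of tight enlargements has a tight upper bound.
\end{lemma}

\begin{proof}
Write $r^j=(p^j,N,\sigma^j,\vec Q^j)$ and $\theta_j=\theta(p^j)$, and let
$\theta=\sup_j\theta_j<\lambda^+$. The $\theta_j$ generate a cofinal branch
$b$ of the union of the $p^j$. The $\sigma^j$ induce an elementary
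embedding $\sigma$ of the direct limit along $b$ into $N$, so this limit
is wellfounded. Letting $II$ play $b$ gives a position $p\in S$. Put
$\vec Q=\bigcup_j\vec Q^j$ and $r=(p,N,\sigma,\vec Q)$. Then $r^j\prec r$
for all $j$.

Fix $\gamma<\theta$, and take $j$ with $\gamma+1<\theta_j$. By
\eqref{normal},
$\crit(i_{\theta_j,\theta})\ge\nu_{\gamma+1}>\nu_\gamma$. So $\sigma$ and
$\sigma^j$ agree on $(M_\gamma\cap V_{\nu_\gamma})\cup\{\nu_\gamma\}$.
Also $r_\gamma=(r^j)_\gamma$. Hence $r$ inherits (a)--(c) at $\gamma$ from
$r^j$. Finally, suppose that $s\in Q_\gamma$ is tight, with
$r_\gamma\prec s$ and $p\subset p^s$. Then $p^j\subset p^s$, contrary to
the tightness of $r^j$.
\end{proof}

\begin{lemma}\label{step}
Let $r=(p,V_\eta,\sigma,\vec Q)$ be a tight enlargement with
$\sigma\circ i_{0,\theta(p)}=\pi$. If $\Sigma$ prescribes a legal move at
$p$, then there is a tight enlargement $s$ with $r\prec s$.
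\end{lemma}

\begin{proof}
Suppose there is none. Let $\theta=\theta(p)$,
$(E,\nu)=(E_\theta,\nu_\theta)=\Sigma(p)$ and $\kappa=\crit(E)$. Let
$\beta\le\theta$ be least with $\kappa<\nu_\beta$. Put
\[
F=\sigma(E),\qquad \mu=\sigma(\nu),\qquad \kappa^*=\sigma(\kappa),
\]
and let $i:V\to U=\ult(V,F)$. The move $(F,\mu)$ is in $\pi(\E)$, so it is
$\lambda$-suitable. As $\kappa^*$ is inaccessible and greater than
$\lambda$, both $H_{\lambda^+}$ and $S$ belong to $V_{\kappa^*}$.

\medskip\noindent
$\bullet$ {\bf A world for the last node.}
Let $\xi=\sup\{\sigma(\alpha)\mid\alpha<\nu\}$. Then
$\kappa^*\le\xi<\mu$. Indeed $\mu=\xi+1$ if $\nu$ is a successor, and
otherwise $|\nu|\le\lambda<\operatorname{cf}(\mu)$. Note that
$\sigma(x)\subseteq V_\xi$ for every $x\in M_\theta\cap V_\nu$. Also
$\sigma(\nu_\gamma)\le\xi$ for $\gamma<\theta$, so by (b) and (c) the
transitive closure of $\{\vec Q\}$ has size at most $|V_\xi|$.

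Fix a regular $\Theta>|V_\eta|$. Let $X$ be an elementary submodel of
$H_\Theta$ of size $|V_\xi|$ which includes $V_\xi\cup\{r\}$ and this
transitive closure. Let $h:X\to Q_\theta$ be the transitive collapse. Then
$Q_\theta$ is a world, and $h$ fixes $S$, $p$, $\vec Q$ and every subset
of $V_\xi$ which lies in $X$. Put
\[
N_\theta=h(V_\eta),\qquad
\sigma_\theta=h(\sigma)=h\circ\sigma,\qquad
r_\theta=h(r)=(p,N_\theta,\sigma_\theta,\vec Q).
\]
Then $\sigma_\theta$ agrees with $\sigma$ on $M_\theta\cap V_\nu$. For
every $\gamma\le\theta$,
\begin{equation}\label{dead}
\text{there is no tight $s\in Q_\gamma$ with $r_\gamma\prec s$ and
$p\subset p^s$.}
\end{equation}
For $\gamma<\theta$ this is the tightness of $r$. For $\gamma=\theta$, our
assumption and absoluteness show that $H_\Theta$ satisfies ``$r$ has no
tight extension.'' So $Q_\theta$ satisfies the same statement about
$r_\theta$, and absoluteness for $Q_\theta$ gives \eqref{dead}.

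\medskip\noindent
$\bullet$ {\bf Moving $Q_\beta$.}
Let $Q^*=i(Q_\beta)$ and $N^*=i(N_\beta)$. For $\gamma<\beta$ we have
$\nu_\gamma\le\kappa$, so $|Q_\gamma|<\kappa^*$ by (c). Hence
$\vec Q\re\beta\in V_{\kappa^*}$, and
\begin{equation}\label{image}
i(r_\beta)=(p\re\beta,\ N^*,\ i\circ\sigma_\beta,\ \vec Q\re\beta)\in Q^*.
\end{equation}
Apply $i$ to the instance $\gamma=\beta$ of \eqref{dead}. Since $i$ fixes
$S$ and $p$, and tightness is absolute for $U$,
\begin{equation}\label{stilldead}
\text{there is no tight $s\in Q^*$ with $i(r_\beta)\prec s$ and
$p\subset p^s$.}
\end{equation}
We shall construct such an $s$.

As $\kappa<\nu_\beta$, the maps $\sigma_\beta$ and $\sigma$ agree on
$M_\beta\cap V_{\kappa+1}$. In particular
$V_{\kappa^*}=\sigma_\beta(M_\beta\cap V_\kappa)\in N_\beta$, and so
\begin{equation}\label{rank}
U\cap V_{i(\kappa^*)}\in N^*\subseteq Q^*.
\end{equation}
By Lemma \ref{coding}, $N^*$ contains $Q_\theta$ and an injection of
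$Q_\theta$ into $V_\xi$, as well as each of the injections which witness
(c) for $r$. Since $r_\theta\in Q_\theta$, it follows that
\[
\vec Q^+=\vec Q^{\,\frown}\seq{(Q_\theta,N_\theta,\sigma_\theta)}
\]
belongs to $Q^*$.

\medskip\noindent
$\bullet$ {\bf Embedding the next model.}
Lemma \ref{shift}, applied to $\sigma$ and $\sigma_\beta$, gives an
elementary
\[
\tau:M_{\theta+1}=\ult(M_\beta,E)\to N^*.
\]
So $M_{\theta+1}$ is wellfounded, and the move $(E,\nu)$ leads to a
position $p^+\in S$. By \eqref{rank}, $H_{\lambda^+}\subseteq Q^*$, so
$p^+\in Q^*$. Let $\tau_0$ be the restriction of $\tau$ to
\[
(M_\theta\cap V_\nu)\cup\{\nu\}\cup\operatorname{ran}(i_{\beta,\theta+1}).
\]
Thus $\tau_0$ agrees with $\sigma_\theta$ on $M_\theta\cap V_\nu$, sends
$\nu$ to $\mu$, and satisfies
$\tau_0\circ i_{\beta,\theta+1}=i\circ\sigma_\beta$. Since $p^+$,
$\sigma_\theta$, $\mu$ and $i\circ\sigma_\beta$ are in $Q^*$, so is
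$\tau_0$.

We claim that $\tau_0$ extends to an elementary
$\sigma^*:M_{\theta+1}\to N^*$ which belongs to $Q^*$. If
$\lambda=\omega$, this follows from Lemma \ref{absolute}. If
$\lambda>\omega$, then $U$ is closed under $\lambda$-sequences. The
function $\sigma\re[\lh(E)]^{<\omega}$ is a subset of
$U\cap V_{i(\kappa^*)}$ of size at most $\lambda$. It is therefore an
element of that set, and so of $Q^*$. The formula of Lemma \ref{shift}
defines $\tau$ from this function, $p^+$ and $i\circ\sigma_\beta$. So in
this case we may take $\sigma^*=\tau$.

\medskip\noindent
$\bullet$ {\bf The contradiction.}
Let $s=(p^+,N^*,\sigma^*,\vec Q^+)$. Then $s\in Q^*$, and
$s_\gamma=r_\gamma$ for all $\gamma\le\theta$. The map $\sigma^*$ agrees
with $\sigma$ on $(M_\theta\cap V_\nu)\cup\{\nu\}$, and the required
injections are in $N^*$. Hence (a)--(c) hold at every $\gamma\le\theta$,
and $s$ is an enlargement. Every position extending $p^+$ extends $p$, so
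$s$ is tight by \eqref{dead}. Finally $\beta<_T\theta+1$ and
$\sigma^*\circ i_{\beta,\theta+1}=i\circ\sigma_\beta$, so
$i(r_\beta)\prec s$ by \eqref{image}. This contradicts \eqref{stilldead}.
\end{proof}

\section{Surviving every strategy}

\begin{theorem}\label{main}
Let $\lambda$ be an infinite cardinal, $M$ a premouse of size at most
$\lambda$, and $\pi:M\to V_\eta$ elementary. Let $\E\in M$ be a set of
moves such that every member of $\pi(\E)$ is $\lambda$-suitable. Then $I$
has no winning strategy in $\IG(M,\E,\lambda^++1)$.

More precisely, for every strategy $\Sigma$ for $I$ there is a position
$p$ following $\Sigma$, all of whose models are realizable, such that
either $\theta(p)=\lambda^+$, or $\theta(p)<\lambda^+$ and $\Sigma$
prescribes no legal move at $p$.
\end{theorem}

\begin{proof}
Let $p^0$ be the position whose only model is $M$. Then
$r^0=(p^0,V_\eta,\pi,\emptyset)$ is a tight enlargement. Build a
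$\prec$-increasing sequence of tight enlargements
$r^j=(p^j,V_\eta,\sigma^j,\vec Q^j)$, using Lemma \ref{step} at successors
and Lemma \ref{limit} at limits. By the definition of $\prec$, each
$\sigma^j$ witnesses that the last model of $p^j$ is realizable.

If $\Sigma$ prescribes no legal move at some $p^j$, let $p=p^j$. Otherwise
$r^j$ is defined for all $j<\lambda^+$. The union of the $p^j$ then has
length $\lambda^+$, and the ordinals $\theta(p^j)$ generate a cofinal
branch of it. The $\sigma^j$ embed the direct limit along this branch into
$V_\eta$, commuting with $\pi$. Let $p$ be the position reached when $II$
plays this branch.

In both cases the last model of $p$ is realizable. To get the same for all
models, apply the argument to the restriction of $\Sigma$ to positions
with a realizable last model. In the resulting $p$ the earlier models are
realizable because $I$ moved from them. The last model is realizable as
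before, so at $p$ the restricted strategy agrees with $\Sigma$.
\end{proof}

\begin{corollary}\label{full}
If $M$ is a countable premouse which embeds elementarily into some
$V_\eta$, then $I$ has no winning strategy in $\IG(M,\omega_1+1)$.
\end{corollary}

\begin{proof}
Take $\lambda=\omega$.
\end{proof}

\begin{corollary}\label{det}
Assume that open games of length $\omega_1$ on the integers, with payoff
projective in the codes, are determined. Then $II$ has a winning strategy
in $\IG(M,\omega_1)$ for every $M$ as in Corollary \ref{full}.
\end{corollary}

\begin{proof}
All moves of both players are hereditarily countable, so they can be coded
by reals. Player $I$ wins only by reaching, at a countable round and
without first breaking a rule, an illfounded model or an illegal move of
$II$. This condition is projective in a code for $M$. So the game is
determined, and by Corollary \ref{full} the winner is not $I$.
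\end{proof}

\noindent{\bf Remarks.}
\begin{enumerate}
\item Neeman \cite{Nee07} proves determinacy of definable open games of
length $\omega_1$ from an iterable model with a class of indiscernible
Woodin cardinals. The hypothesis of Corollary \ref{det} is the form with
real parameters. It does not grow with the large cardinals of $M$.
\item A winning strategy for $I$ in $\mathcal G^+(M)$ would, with its
integers suppressed, win $\IG(M,\omega_1+1)$. So Corollary \ref{full}
contains Theorem 5.1 of \cite{AS}, and its analogue for any other rule
which ends the game early in favour of $II$.
\item Let $I$ copy a fixed tree of countable limit length, and stop when
$II$ departs from it or it is exhausted. Theorem \ref{main} then gives
Theorem 4.3 of \cite{MS} for normal trees.
\item Tightness depends on all of $\Sigma$. So the branch chosen at a limit
round may depend on moves which $I$ has not yet made. This is why the
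proof does not produce a strategy for $II$.
\end{enumerate}

\section{Games on $V$}

Part (b) below uses Magidor's characterization of supercompactness
\cite{Mag}. The idea of using a supercompact cardinal to pass from short
trees to long ones comes from the theory of iterability under the unique
branch hypothesis; see \cite{St}.

\begin{theorem}\label{V}
Let $\E$ be a set of moves of $V$.
\begin{enumerate}
\item[(a)] If $\lambda$ is an infinite cardinal and all members of $\E$
are $2^\lambda$-suitable, then $I$ has no winning strategy in
$\IG(V,\E,\lambda^++1)$.
\item[(b)] If $\kappa$ is supercompact and all members of $\E$ are
$\lambda$-suitable for every infinite cardinal $\lambda<\kappa$, then $I$
has no winning strategy in $\IG(V,\E,\Omega)$ for any $\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lengthening the game can only help $I$. So suppose that $\Sigma$ wins
$\IG(V,\E,\Omega+1)$, where $\Omega=\lambda^+$ in case (a). Identify a
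position on $V$ with its \emph{code}, consisting of the tree order and the
sequence of moves. The codes of positions of this game form a set. Choose
$\delta$ such that $V_\delta$ contains this set, $\E$, $\Sigma$ and
$\Omega$. Choose $\eta$ of cofinality greater than $|V_\delta|$ such that
$V_\eta$ is $\Sigma_n$-elementary in $V$, for a sufficiently large $n$.
Then $V_\eta$ is a premouse with distinguished ordinal $\delta$.

Take an elementary $\pi:M\to V_\eta$, with $M$ transitive, which has all
these objects in its range. We mark their preimages with bars. In case
(a), let $M$ have size $2^\lambda$ and be closed under
$\lambda$-sequences, and let $\pi$ be the identity on $\lambda^++1$. In
case (b), let $M=V_{\bar\eta}$ for some $\bar\eta<\kappa$. Such a $\pi$ is
obtained by reflecting $j\re V_\eta$, where $j$ is a
$|V_\eta|$-supercompactness embedding.

Let $p$ be a position of $\IG(M,\bar\E,\bar\Omega+1)$, with
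$\theta(p)<\lambda^+$ in case (a). By induction on $\theta(p)$, the code of
$p$ is in $M$, and $M$ regards it as a position on its own universe, with
the same models. Indeed, at a successor step the new move belongs to a
model which is a class of $M$. At a limit step all the moves lie in
$M\cap V_{\bar\delta}$, and the closure of $M$ applies. Thus $\bar\Sigma$
is a strategy in the real game on $M$. We leave it undefined when
$\theta(p)\ge\bar\Omega$.

Apply Theorem \ref{main} with the cardinal $|M|$. Since
$\bar\Omega<|M|^+$, we get a position $p$ following $\bar\Sigma$ such that
either $\theta(p)=\bar\Omega$, or $\theta(p)<\bar\Omega$ and $\bar\Sigma$
prescribes no legal move at $p$. If the code of $p$ is in $M$, then $M$
sees that $\bar\Sigma$ is not winning, contrary to elementarity.

Otherwise we are in case (a) and $\theta(p)=\lambda^+$. The union of the
$\pi(p\re\alpha)$, for $\alpha<\lambda^+$, is then a tree on $V$ which
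follows $\Sigma$ and has the same tree order as $p$ below $\lambda^+$. So
it has a cofinal branch. The direct limit along this branch is
wellfounded, since $\lambda^+$ has uncountable cofinality. Hence $\Sigma$
is not winning.
\end{proof}

\section{Winning past one Woodin cardinal}

An extender $E$ is \emph{nice} if $\lh(E)$ is inaccessible and greater
than $\crit(E)$, and $V_{\lh(E)}\subseteq\ult(V,E)$. Its ultrapower is
then closed under $\crit(E)$-sequences. We call $(E,\lh(E))$ a \emph{nice
move} and identify it with $E$.

Fix a Woodin cardinal $\delta$. Let $\F$ be the set of moves $(F,\nu)$ of
$V$ such that $F\in V_\delta$ is nice.

\begin{theorem}\label{reduction}
Let $\Omega$ be an ordinal. Suppose that $II$ has a winning strategy in
$\IG(W,\varphi^{-1}(\F),\Omega)$ whenever $W$ is a countable premouse and
$\varphi:W\to V_\zeta$ is elementary, with $\varphi(\delta(W))=\delta$.

Let $M$ be a countable premouse, let $\pi:M\to V_\eta$ be elementary, and
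let $\pi(\bar\delta)\ge\delta$. Let $\E$ be the set of all nice moves of
$M$ with critical point above $\bar\delta$. Then $II$ has a winning
strategy in $\IG(M,\E,\Omega)$.
\end{theorem}

Call an extender $E$ of a premouse \emph{certified} if there is a nice
extender $F\in V_\delta$ of $V$ with the same critical point, such that
$\lh(F)\ge\lh(E)$ and $E_a\subseteq F_a$ for all
$a\in[\lh(E)]^{<\omega}$. We first iterate away the uncertified extenders
of $M$. That this process stops is the usual reflection argument for
backgrounded constructions at a Woodin cardinal; compare \cite{MiS} and
\cite{St}. It is normally run with an iteration strategy for $M$ in hand,
but Theorem \ref{main} suffices.

\begin{lemma}\label{certify}
Let $M$ and $\E$ be as in Theorem \ref{reduction}. With no iterability
hypothesis, there are a premouse $K\in V_\delta$ and an elementary
$k:M\to K$ such that every member of $k(\E)$ is certified.
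\end{lemma}

\begin{proof}
Define $\Sigma$ at positions with last model $M_\alpha$, $\alpha<\delta$,
as follows. If $i_{0,\alpha}(\E)$ has uncertified members, then $I$ plays
one, $E$, for which the pair
\[
\bigl(\lh(E),\ i_E^{M_\alpha}(\lh(E))\bigr)
\]
is lexicographically least. In all other cases $\Sigma$ is undefined.

We check that this move is legal when the position follows $\Sigma$. Let
$\gamma<\alpha$, and let $E\in i_{0,\alpha}(\E)$ have length at most
$\nu=\nu_\gamma$. We must show that $E$ is certified. The models
$M_\alpha$, $M_{\gamma+1}$ and $R=\ult(M_\gamma,E_\gamma)$ agree through
$\nu+1$. So $E\in R$, and hence $E\in M_\gamma$. Since $\nu$ is
inaccessible in $M_\gamma$, and $M_\gamma$ agrees with $M_\alpha$ through
$\nu$, the extender $E$ is nice in $M_\gamma$. The embeddings of the tree
fix $\bar\delta$, so $E\in i_{0,\gamma}(\E)$. If $\lh(E)<\nu$, then $E$ is
certified by the choice of $E_\gamma$. If $\lh(E)=\nu$, then
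$i_E^{M_\gamma}(\nu)$ is computed from $E$ and $M_\gamma\cap V_\nu$, and
has cardinality $\nu$ in $R$. But $i_{E_\gamma}^{M_\gamma}(\nu)$ is a
cardinal of $R$ above $\nu$. So again $E$ is certified by the choice of
$E_\gamma$.

The members of $\pi(\E)$ are $\delta$-suitable. Let $p$ be given by
Theorem \ref{main} with $\lambda=\delta$. If $\theta(p)<\delta$, then its
last model is the required $K$, with $k=i_{0,\theta(p)}$. So suppose that
$\theta(p)=\delta$, and let $b=\{\alpha\mid\alpha<_T\delta\}$.

Let $A\subseteq V_\delta$ code $b$ and
$\seq{p\re\alpha\mid\alpha<\delta}$. As $\delta$ is Woodin, some
$\kappa<\delta$ is $A$-strong up to $\delta$. Let $\alpha'$ be the least
member of $b$ above $\kappa$. Choose an inaccessible $\xi<\delta$ with
$p\re\alpha'\in V_\xi$. Let $F$ be a nice extender with critical point
$\kappa$ and length $\xi$ such that $j=i_F$ satisfies
$j(A)\cap V_\xi=A\cap V_\xi$. Then
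\[
j(p)\re\alpha'=p\re\alpha',\qquad \alpha'\in j(b),\qquad
\kappa<\alpha'<\xi\le j(\kappa).
\]
It follows that $b\cap\kappa$ is unbounded in $\kappa$. So $\kappa\in b$,
and $\alpha'=\alpha+1$ for some $\alpha$ such that $E_\alpha$ is applied
to $M_\kappa$. In $j(p)$, the node $\alpha+1$ lies on the branch to
$j(\kappa)$.

For $\gamma<\kappa$ we have $j(M_\gamma)=M_\gamma\in V_{j(\kappa)}$, so
$M_\gamma\in V_\kappa$. Any $x\in M_\kappa$ has the form
$i_{\gamma,\kappa}(\bar x)$ with $\gamma<\kappa$, and then
$j(x)=i^{j(p)}_{\gamma,j(\kappa)}(\bar x)$. Therefore
\[
j\re M_\kappa=i^{j(p)}_{\alpha+1,j(\kappa)}\circ i_{\kappa,\alpha+1}.
\]
By \eqref{normal}, the first factor on the right is the identity on
$\lh(E_\alpha)$. Hence $\crit(E_\alpha)=\kappa$, and
$X\in(E_\alpha)_a$ implies $a\in j(X)$. So $F$ certifies $E_\alpha$,
although $I$ played only uncertified extenders.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
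Take $K$ and $k$ from Lemma \ref{certify}. Take $\varphi:W\to V_\zeta$ as
in the hypothesis, with $M$, $K$ and $k$ in its range. Put
$K_0=\varphi^{-1}(K)$ and $\psi_0=\varphi^{-1}(k)$. As $M$ is countable and
transitive, $\psi_0:M\to K_0$. Moreover $W$ satisfies that all members of
$\psi_0(\E)$ are certified. Let $\Gamma$ be a winning strategy for $II$ on
$W$.

Alongside the play on $M$, player $II$ keeps a play on $W$ according to
$\Gamma$, with the same tree order. Call its models $W_\alpha$ and its
embeddings $j_{\beta,\alpha}$, and let $K_\alpha=j_{0,\alpha}(K_0)$. She
also keeps elementary maps $\psi_\alpha:M_\alpha\to K_\alpha$ which commute
with the embeddings of the two trees. The move at $W_\gamma$ will be
$(F_\gamma,\psi_\gamma(\nu_\gamma))$, where $F_\gamma$ certifies
$\psi_\gamma(E_\gamma)$ in $W_\gamma$. We maintain, for $\gamma<\alpha$,
\begin{equation}\label{agree}
\psi_\alpha\text{ agrees with }\psi_\gamma\text{ on }
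M_\gamma\cap V_{\nu_\gamma},\qquad
\psi_\alpha(\nu_\gamma)\ge\psi_\gamma(\nu_\gamma).
\end{equation}

Suppose that $I$ plays $E_\alpha$, to be applied to $M_\beta$. Let
$G=\psi_\alpha(E_\alpha)$ and $\mu=\psi_\alpha(\nu_\alpha)$. Since
$G\in j_{0,\alpha}(\psi_0(\E))$, it has a certificate $F_\alpha$ in
$W_\alpha$. By \eqref{agree}, the move $(F_\alpha,\mu)$ is legal, and
$\crit(E_\alpha)<\nu_\gamma$ holds exactly when
$\crit(F_\alpha)<\psi_\gamma(\nu_\gamma)$. So $F_\alpha$ is applied to
$W_\beta$.

As $\nu_\beta$ is a limit ordinal, \eqref{agree} also shows that $K_\beta$
and $K_\alpha$ agree through $\crit(G)+1$. Define
\[
\begin{array}{ll}
\psi':M_{\alpha+1}\to\ult(K_\beta,G),\quad&
\psi'([a,f])=[\psi_\alpha(a),\psi_\beta(f)],\\[3pt]
e:\ult(K_\beta,G)\to K_{\alpha+1},&
e([a,f])=j_{\beta,\alpha+1}(f)(a).
\end{array}
\]
By the computation in Lemma \ref{shift}, $\psi'$ is elementary and agrees
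with $\psi_\alpha$ on $(M_\alpha\cap V_{\nu_\alpha})\cup\{\nu_\alpha\}$.
The map $e$ is elementary because $G_a\subseteq(F_\alpha)_a$ for all $a$,
and it fixes every ordinal below $\mu$. In $\ult(K_\beta,G)$ each set of
rank less than $\mu$ is coded by a bounded subset of $\mu$, so $e$ fixes
these sets too. Thus $\psi_{\alpha+1}=e\circ\psi'$ satisfies
\eqref{agree}, and it commutes with the tree embeddings by its definition.
It also shows that $M_{\alpha+1}$ is wellfounded.

At a limit round $\alpha$, player $II$ plays the branch chosen by $\Gamma$
and lets $\psi_\alpha$ be the limit of the maps along it. Again $M_\alpha$
is wellfounded, and \eqref{agree} persists by \eqref{normal}, applied to
both trees. So $II$ wins.
\end{proof}

For nice trees above the least Woodin cardinal, it therefore suffices to
answer the following question, which we leave open.

\medskip\noindent
{\bf Open problem:} Let $\delta$ be the least Woodin cardinal. Does the
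hypothesis of Theorem \ref{reduction} hold for $\Omega=\omega_1+1$?

\begin{thebibliography}{10}

\bibitem{ANS} A.~Andretta, I.~Neeman and J.~Steel, The domestic levels of
$K^c$ are iterable, \emph{Israel J. Math.} 125 (2001), 157--201.

\bibitem{AS} A.~Andretta and J.~Steel, How to win some simple iteration
games, \emph{Ann. Pure Appl. Logic} 83 (1997), 103--164. Numbering as in
arXiv:math/9310212.

\bibitem{BLS} D.~Blue, P.~Larson and G.~Sargsyan, The failure of square at
all uncountable cardinals is weaker than a Woodin limit of Woodin
cardinals, arXiv:2602.13077 (2026).

\bibitem{Mag} M.~Magidor, On the role of supercompact and extendible
cardinals in logic, \emph{Israel J. Math.} 10 (1971), 147--157.

\bibitem{MS} D.~A.~Martin and J.~Steel, Iteration trees, \emph{J. Amer.
Math. Soc.} 7 (1994), 1--73.

\bibitem{MiS} W.~Mitchell and J.~Steel, \emph{Fine Structure and Iteration
Trees}, Lecture Notes in Logic 3, Springer, 1994.

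\bibitem{Nee02} I.~Neeman, Inner models in the region of a Woodin limit of
Woodin cardinals, \emph{Ann. Pure Appl. Logic} 116 (2002), 67--155.

\bibitem{Nee07} I.~Neeman, Games of length $\omega_1$, \emph{J. Math.
Log.} 7 (2007), 83--124.

\bibitem{NS} I.~Neeman and J.~Steel, Counterexamples to the unique and
cofinal branches hypotheses, \emph{J. Symbolic Logic} 71 (2006), 977--988.

\bibitem{St} J.~Steel, \emph{A Comparison Process for Mouse Pairs},
Lecture Notes in Logic 51, Cambridge University Press, 2022.

\end{thebibliography}
\end{document}
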